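# Covariance alignment: global convergence of the Sinkhorn Gromov–Wasserstein iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gromov–Wasserstein (GW) estimator is minimax optimal for aligning two sample covariance matrices, but it maximizes an NP-hard objective. In practice one runs a local entropic iteration from the uniform coupling, and its statistical behavior has remained open. We prove that this iteration finds the global optimum when the covariance has generic eigenvectors and an arbitrary spectrum without outliers. In dimension $d$, with a nondegenerate spectrum, six iterations on the standardized sample covariances recover the hidden permutation exactly from $O(d\log\log d)$ samples. This is far below the minimax scale $d^{3/2}$. Without standardization, and with a single regularization level, two iterations match almost all features. A variant with rounded and clipped gradients needs only $O(d)$ samples. The results hold for all jointly orthogonally invariant pairs of bounded norm. For correlated Gaussian Wigner matrices, the iteration tolerates noise variance of order $1/\log\log d$, beyond the published guarantees for spectral and Birkhoff relaxations.

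## 1 Introduction

Two experiments that measure the same unlabeled quantities can be pooled only after their features have been matched. Optimal transport supplies a popular tool for this task, the entropic Gromov–Wasserstein solver [SPKS16, PCS16], which was used earlier in computer vision under the name softassign [GR96]. It is a local method for a nonconvex problem, it starts from a coupling that carries no information, and yet it often returns the right answer. This paper gives a proof of that behavior.

We work in the covariance alignment model of Han, Rigollet and Stepaniants [HRS23]. One observes independent samples
$$X_1,\dots,X_m\sim\mathcal N(0,\Sigma),\qquad Y_1,\dots,Y_n\sim\mathcal N(0,\Sigma^{\pi^\star}),$$
where $\Sigma^\pi=P_\pi\Sigma P_\pi^\top$, and both $\Sigma\in\mathbb R^{d\times d}$ and the permutation $\pi^\star$ are unknown. Let $\widehat\Sigma_X,\widehat\Sigma_Y$ be the sample covariances. The GW estimator maximizes $\langle P\widehat\Sigma_XP^\top,\widehat\Sigma_Y\rangle$ over the set $\mathrm{BP}(d)$ of doubly stochastic matrices. For $m=n$ and $\|\Sigma\|_{\rm op}\le1$, it attains $\|\Sigma^{\widehat\pi}-\Sigma^{\pi^\star}\|_{\rm F}\le\varepsilon$ with the minimax sample size $n\asymp\sqrt{d^3\log d}/\varepsilon^2$ [HRS23].

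The estimator that is actually computed is different. Let $H(P)=-\sum_{ij}P_{ij}\log P_{ij}$ and define the Sinkhorn projection
$$\operatorname{Sink}(\Gamma)=\operatorname*{argmax}_{P\in \mathrm{BP}(d)}\ \langle\Gamma,P\rangle+H(P).$$
With $J$ the all-ones matrix, the *Sinkhorn GW iteration* is
$$P_0=J/d,\qquad P_t=\operatorname{Sink}\big(\beta_t d\,\widehat\Sigma_YP_{t-1}\widehat\Sigma_X\big),\qquad \widehat\pi_t=\operatorname*{argmax}_\pi\langle P_\pi,P_t\rangle. \tag{1}$$
For couplings of total mass one, this corresponds to an entropic penalty of order $1/(\beta_td^2)$. The iteration performs well in the experiments of [HRS23] with Wishart-distributed $\Sigma$, and its statistical analysis is posed there as an open problem.

**Remark 1.** No guarantee can hold for all $\Sigma\succeq0$. If $\Sigma\mathbf 1=0$, the gradient at $J/d$ vanishes, so $P_t=J/d$ for every $t$, every schedule and every sample size. Take $\Sigma$ block diagonal with blocks $\frac12\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, with $d\ge4$ even and $\pi^\star$ uniform. The expected squared loss is then at least $d/4$. So (1) is not minimax optimal over this class, and some genericity assumption is needed.

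### 1.1 Main results

Let $\mu=\operatorname{Tr}\Sigma/d$ and $\tau^2=\|\Sigma-\mu I\|_{\rm F}^2/d>0$ be the mean and variance of the spectrum, and set $\kappa=\|\Sigma\|_{\rm op}^2/\tau^2$. Call $\Sigma$ *$L$-generic* if
$$\Sigma=U\Lambda U^\top\quad\text{and}\quad\|\Sigma-\mu I\|_{\rm op}\le L\tau,$$
where $U$ is Haar orthogonal and $\Lambda$ is deterministic. After conditioning on the spectrum, this covers the Wishart covariances of [HRS23], with $L,\kappa=O(1)$.

To *standardize* a sample covariance is to replace it by $(\widehat\Sigma-\widehat\mu I)/\widehat\tau$, using its own spectral mean and standard deviation. This does not change which permutation maximizes the GW objective.

**Theorem 1.** *Let $\Sigma$ be $L$-generic. There are constants $C,\beta>0$, depending only on $L$, such that the following hold for every $\pi^\star$.*

*(a) Let $m\wedge n\ge C\kappa\, d\log\log d$. Run (1) on the standardized sample covariances, with $\beta_1=12\beta^{-1}\log\log d$ and $\beta_t=\beta$ for $t\ge2$. With probability $1-o(1)$, $\widehat\pi_t=\pi^\star$ for all $t\ge6$, and $\pi^\star$ is the unique permutation maximizing the GW objective.*

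*(b) Let $\|\Sigma\|_{\rm op}\le1$, $\tau\ge1/L$ and $m\wedge n\ge d\log^2d$. Run (1) as written, with $\beta_t\equiv\log d/(\log\log d)^{3/2}$. With probability $1-o(1)$, $\widehat\pi_t$ differs from $\pi^\star$ on at most $d/\sqrt{\log d}$ features for all $t\ge2$.*

*(c) Fix $\gamma>0$. If $m\wedge n\ge C_{L,\gamma}\,\kappa d$, the clipped iteration of Section 2.1 returns $\pi^\star$ in $O(\log^*d)$ steps with probability at least $1-\gamma-o(1)$. For any fixed $\delta>0$, the same holds when $m\wedge n\ge\delta\kappa d$, if the best of polynomially many starts is kept.*

We make three comments.

(i) For Wishart covariances, the minimax bound gives constant loss only at $n\asymp\sqrt{d^3\log d}$. Part (a) gives zero loss at $n\asymp d\log\log d$, using six Sinkhorn projections. After the first step the penalty is of order $1/d^2$, the scale used in the experiments of [HRS23].

(ii) Every permutation has loss at most $2\tau\sqrt d$. Hence (a) gives loss at most $\varepsilon$, with high probability, for every $L$-generic $\Sigma$ with $\|\Sigma\|_{\rm op}\le1$ once $m\wedge n\ge Cd^2\log\log d/\varepsilon^2$.

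(iii) The proof tracks the ratio $\langle P_t,P_{\pi^\star}\rangle/\|P_t\|_{\rm F}$. The first step raises it to order $\sqrt{\beta_1}$. The second step makes it exponential in $\beta_1$. Once it is much larger than $\sqrt{\log d}$, the next step matches almost all features. This is the origin of the double logarithm.

### 1.2 Related work

**Gromov–Wasserstein solvers.** Convergence theory for entropic GW and softassign concerns stationary points, or global optimality when the penalty is large enough to convexify the problem [RYM99, RGK24, MRP26]. We know of no earlier theorem showing that (1), started at the uniform coupling, finds a planted matching in the presence of noise.

**Relaxations and local methods for graph matching.** Consider two Gaussian Wigner matrices with correlation $\sqrt{1-\sigma^2}$. The spectral relaxation of [FMWX23] succeeds for $\sigma^2\lesssim1/\log^2d$. The convex Birkhoff relaxation is known to succeed for $\sigma^2=o(1/(d\log^8d))$ [MVVW26], and mirror descent on a simplex relaxation for $\sigma=0$ [AT23]. For the nonconvex objective, the global maximizer is correct in Bernoulli models [LFF+16], and local methods converge from a start that already overlaps the truth [FSL18, ABT22]. Theorem 2 below needs no such start and allows $\sigma^2\le c/\log\log d$.

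**Signature algorithms.** Purpose-built algorithms include degree profiles [DMWX21], multistage signatures [MRT21, MRT23] and tree counts [MWXY23, NSX26]. Every constant correlation can be handled in polynomial time for Gaussian Wigner matrices [DL22] and for dense high-dimensional geometric graphs [HJLL26]. Our second gradient is a kernel form of the degree profile. The idea that many weak signatures can compensate for noise comes from this literature, and enumerating a constant number of seeds follows [DL22]. Part (c) adds that a GW-type iteration realizes this amplification for every spectrum.

**Techniques.** We condition on earlier matrix–vector products, as in the analysis of approximate message passing [Bol14, BM11, Fan22]. Entropic transport between Gaussians has a known closed form [JMPC20], and the principle that a spectral gap controls matrix scaling appears in [KLR21]. The versions needed here are proved below.

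### 1.3 Notation

The norms $\|M\|_1$ and $\|M\|_\infty$ are entrywise, and $\Pi_V$ is the orthogonal projection onto $V$. We write $\operatorname{avg}_i=d^{-1}\sum_i$ and $\operatorname{avg}_{ij}=d^{-2}\sum_{ij}$. Constants $C,c$ depend only on $L\ge1$ unless stated otherwise, and $d$ is sufficiently large. "W.h.p." means with probability $1-o(1)$. A quantity is *negligible* if it is $O(\log^{-k}d)$ for every fixed $k$. Sinkhorn projections are treated as exact.

## 2 Covariance alignment iterations

We state the results for a class of matrix pairs that contains both the covariance model and the Gaussian Wigner model. A *$(\rho,L)$-pair* is $(A,B)=(OA_0O^\top,OB_0O^\top)$, where $O$ is Haar orthogonal and $A_0,B_0$ are deterministic symmetric matrices with
$$\operatorname{Tr}A_0=\operatorname{Tr}B_0=0,\quad \|A_0\|_{\rm F}^2=\|B_0\|_{\rm F}^2=d,\quad\langle A_0,B_0\rangle=\rho d\ge 0,\quad\|A_0\|_{\rm op}\vee\|B_0\|_{\rm op}\le L .$$
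One observes $A^{\pi^\star}$ and $B$. Relabeling $A$ only permutes the rows of the iterates, so we take $\pi^\star$ to be the identity. Set
$$\operatorname{err}(P)=d-\operatorname{Tr}P,\qquad \mathcal T_\beta P=\operatorname{Sink}(\beta d\,APB),\qquad x=A\mathbf 1,\qquad y=B\mathbf 1 .$$
If $P\in\mathrm{BP}(d)$ rounds to a permutation with $k$ errors, then $d-\operatorname{err}(P)\le\langle P_{\widehat\pi},P\rangle\le d-k+\operatorname{err}(P)$. Thus $k\le2\operatorname{err}(P)$, and it suffices to bound $\operatorname{err}$.

### 2.1 The clipped iteration

Fix a large constant $M_*$. Starting from $\log^4d$, apply $M\mapsto(\log M)^{10}$ repeatedly, and stop just before the value falls below $M_*$. List the values increasingly as $M_1<\dots<M_T$. Then
$$M_*\le M_1<e^{M_*^{0.1}},\qquad M_{t+1}=e^{M_t^{0.1}},\qquad M_T=\log^4d,\qquad T=O(\log^*d).$$
Let $q=\lceil M_1\rceil$, which is bounded in $d$. We use one of two initializations.

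* *Degree start.* Sort the indices by $x$ and by $y$. Cut both lists into $q$ consecutive blocks, with the same sizes $\lfloor d/q\rfloor$ or $\lceil d/q\rceil$. Let $P_1$ couple corresponding blocks uniformly.
* *Seeded start.* Given $q$ correct pairs, let $P_1$ match them and be uniform on the remaining indices.

For $t<T$, put $k_t=M_{t+1}^{0.01}$ and let the columns of $U_t$ be an orthonormal basis of the range of $P_t$. The gradient factors as
$$dAP_tB=\Xi\,\Xi'^\top,\qquad \Xi=\sqrt d\,AU_t,\qquad\Xi'=\sqrt d\,BP_t^\top U_t .$$
In both factors, set rows of norm greater than $k_t$ to zero, and round all other entries to the grid $k_t^{-2}\mathbb Z$. Let $\widehat G$ be the product of the modified factors, and set
$$P_{t+1}=\operatorname{Sink}(\Gamma),\qquad\Gamma_{ij}=\min\big\{M_t^{-0.75}(\widehat G_{ij})_+,\ M_t^{0.1}\big\}. \tag{2}$$
The output is $\mathcal T_1^{\,4}P_T$, obtained by four ordinary steps.

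### 2.2 Global convergence

**Theorem 2 (Exact recovery).** *There is $\beta=\beta(L)>0$ such that the following holds with $\beta_1=12\beta^{-1}\log\log d$. Let $(A,B)$ be a $(\rho,L)$-pair with $1-\rho\le1/\beta_1$. Set $P_1=\mathcal T_{\beta_1}(J/d)$ and $P_t=\mathcal T_\beta P_{t-1}$ for $t\ge2$. Then w.h.p. $\sup_{t\ge6}\operatorname{err}(P_t)=o(1)$, and $I$ is the unique maximizer of $\langle P,APB\rangle$ over $\mathrm{BP}(d)$.*

**Theorem 3 (Uncentered inputs, fixed penalty).** *Let $(A,B)$ be a $(\rho,L)$-pair. Suppose that $\widehat A=A+aI$ and $\widehat B=B+bI$ are positive semidefinite, with $0\le a,b\le L$ and $\|\widehat A-\widehat B\|_{\rm op}\le L/\log d$. Let $\beta\in[1/L,1]\cdot\log d/(\log\log d)^{3/2}$. Set $P_0=J/d$ and $P_t=\operatorname{Sink}(\beta d\,\widehat AP_{t-1}\widehat B)$. Then w.h.p.*
$$\sup_{t\ge2}\operatorname{err}(P_t)\le Cd\,(\log\log d)^{3/2}(\log d)^{-3/4}.$$

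**Theorem 4 (Constant noise).** *For all $\rho_0,\gamma>0$ there are $M_*$ and $c_0>0$, depending on $(L,\rho_0,\gamma)$, with the following property. For a $(\rho,L)$-pair, the output of the clipped iteration has $\operatorname{err}=o(1)$ with probability at least $1-\gamma-o(1)$, in each of two cases: $\rho\ge1-c_0$ with the degree start, and $\rho\ge\rho_0$ with the seeded start.*

Appendix B deduces Theorem 1 from these three results.

## 3 Proof of exact recovery

We first give two estimates on the gradient and then follow the iterates one at a time. Lemmas 1–4 are proved in Appendix C.

### 3.1 Good events

The iterates depend on $(A,B)$, but the early ones do so through few matrix–vector products. Let $\mathcal F$ be a $\sigma$-field and $V$ an $\mathcal F$-measurable subspace. Call $(\mathcal F,V)$ *admissible* if, given $\mathcal F$, the law of $(A,B)$ is invariant under conjugation by every orthogonal matrix that fixes $V$ pointwise. The trivial $\sigma$-field with $V=\{0\}$ is admissible.

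**Lemma 1.** *If $(\mathcal F,V)$ is admissible and $v$ is an $\mathcal F$-measurable vector, then $\big(\mathcal F\vee\sigma(Av,Bv),\ V+\operatorname{span}(v,Av,Bv)\big)$ is admissible.*

We call this operation *querying* $v$. Define the leverages
$$\ell_i=d\big(\|\Pi_Ve_i\|^2+\|\Pi_VAe_i\|^2+\|\Pi_VBe_i\|^2\big),\qquad\text{so that}\qquad\operatorname{avg}_i\ell_i\le3L^2\dim V. \tag{3}$$
Querying $\mathbf 1$ gives the admissible pair $\mathcal F_1=\sigma(x,y)$, $V_1=\operatorname{span}(\mathbf 1,x,y)$.

**Lemma 2.** *Let $(\mathcal F,V)$ be admissible with $\dim V\le k$, where $k\ge1$. Let $P\in\mathrm{BP}(d)$ be $\mathcal F$-measurable, and write*
$$dAPB=\rho\,(\operatorname{Tr}P)\,I+E.$$
*For each $i,j$ and $u\ge1$, with probability at least $1-Ce^{-u}$,*
$$|E_{ij}|\le C\big(\|P\|_{\rm F}\sqrt u+u+k+\ell_i+\ell_j\big). \tag{4}$$
*For $V=V_1$ we also have $\mathbb P(\ell_i>Cu)\le Ce^{-u}$.*

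The second estimate is coarser, but it is uniform over all couplings.

**Lemma 3.** *Let $\eta=C\sqrt{\log d/d}$. W.h.p., for all $P,W\in\mathrm{BP}(d)$,*
$$\langle W-I,APB\rangle\le-\rho\,\frac{\operatorname{Tr}P}{d}\operatorname{err}(W)+\eta\big(\operatorname{err}(W)+\operatorname{err}(P)\big). \tag{5}$$

Applying (5) twice gives
$$\langle P,APB\rangle-\langle I,AB\rangle=\langle P-I,APB\rangle+\langle P-I,AB\rangle\le-(\rho-3\eta)\operatorname{err}(P). \tag{6}$$
This proves the uniqueness claim in Theorem 2.

### 3.2 The first iterate

The first iterate has the form $\operatorname{Sink}(\beta xy^\top)$. For $\beta\ge1$, let $r\in(0,1)$ solve $r/(1-r^2)=\beta$. Then $r\ge0.6$ and $\frac1{3\beta}\le1-r\le\frac1{2\beta}$. With $h_k$ the orthonormal Hermite polynomials and $\Phi(s)=(r^{k/2}h_k(s))_{k\ge0}$, Mehler's formula reads
$$p(s,t):=\langle\Phi(s),\Phi(t)\rangle=\frac1{\sqrt{1-r^2}}\exp\Big(\frac{2rst-r^2s^2-r^2t^2}{2(1-r^2)}\Big).$$
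Let $\Phi_x$ have rows $\Phi(x_i)$. Put $K^{xy}=\Phi_x\Phi_y^\top/d$, and define $K^{xx},K^{yy}$ in the same way.

**Lemma 4.** *Let $1\le\beta\le\log d/(\log\log d)^{3/2}$. W.h.p., $\|x\|_\infty\vee\|y\|_\infty\le\sqrt{3\log d}$ and the following hold.*

*(a) Up to negligible errors, $\operatorname{Tr}K^{xx}=\operatorname{Tr}K^{yy}=\frac1{1-r}$, $\operatorname{Tr}K^{xy}=\frac1{1-r\rho}$ and $\|K^{xy}\|_{\rm F}^2=\frac1{1-r^2}$.*

*(b) The $(k+1)$-st singular values of $K^{xx}$ and $K^{xy}$ equal $r^k$, up to a negligible error that is uniform in $k$.*

*(c) $\operatorname{Sink}(\beta xy^\top)=DK^{xy}D'$, where $D,D'$ are $\mathcal F_1$-measurable diagonal matrices and $\|D-I\|_{\rm op},\|D'-I\|_{\rm op}$ are negligible.*

Part (c) covers every row, including those with extreme values of $x_i$. This matters because a single concentrated row contributes a constant to $\|P_1\|_{\rm F}^2$.

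Apply Lemma 4 with parameter $\beta_1$. Since $1-\rho\le1/\beta_1$, we have $\frac1{3\beta_1}\le1-r\rho\le\frac3{2\beta_1}$. Therefore the event
$$\mathcal E=\big\{\beta_1/2\le\operatorname{Tr}P_1\le4\beta_1,\quad\|P_1\|_{\rm F}^2\le2\beta_1\big\}$$
holds w.h.p.

### 3.3 The second iterate

The next lemma controls a Sinkhorn projection without computing its scaling vectors. Let
$$F(\Gamma)=\max_{P\in\mathrm{BP}(d)}\frac{\langle\Gamma,P\rangle+H(P)}d-\log d ,$$
and let $\Gamma_{i\cdot},\Gamma_{\cdot j}$ denote the row and column means of $\Gamma$.

**Lemma 5.** *Let $P=\operatorname{Sink}(\Gamma)$ and $F=F(\Gamma)$. Then*
$$F\le\log\operatorname{avg}_{ij}e^{\Gamma_{ij}},\qquad\operatorname{Tr}P\ge e^{\operatorname{avg}_i\Gamma_{ii}-F},\qquad dP_{ij}\le e^{\Gamma_{ij}-\Gamma_{i\cdot}-\Gamma_{\cdot j}+F}. \tag{7}$$
*Consequently, with $Z=\operatorname{avg}_{ij}e^{6|\Gamma_{ij}|}$,*
$$\operatorname{Tr}P/\|P\|_{\rm F}\ge Z^{-5/6}\exp(\operatorname{avg}_i\Gamma_{ii}). \tag{8}$$

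*Proof.* The first inequality is the Gibbs variational principle, obtained by dropping the marginal constraints. The optimizer has the form $dP_{ij}=e^{\Gamma_{ij}-f_i-g_j}$. Substituting this into $H$ gives $F=\bar f+\bar g$, where bars denote means. Jensen's inequality applied to $\operatorname{Tr}P=\operatorname{avg}_ie^{\Gamma_{ii}-f_i-g_i}$ gives the second inequality. The row constraints give
$$f_i=\log\operatorname{avg}_je^{\Gamma_{ij}-g_j}\ge\Gamma_{i\cdot}-\bar g,$$
and likewise $g_j\ge\Gamma_{\cdot j}-\bar f$. This proves the third.

By the Hölder and Jensen inequalities, $\|P\|_{\rm F}^2=\operatorname{avg}_{ij}(dP_{ij})^2\le e^{2F}Z$ and $e^F\le Z^{1/6}$. These imply (8). ∎

Now $P_2=\operatorname{Sink}(\Gamma)$ with $\Gamma=\beta\rho(\operatorname{Tr}P_1)I+\beta E$. Lemma 2 for $(\mathcal F_1,V_1)$ gives
$$\mathbb P\big(|E_{ij}|\mathbf 1_{\mathcal E}>C(\sqrt{\beta_1u}+u)\big)\le Ce^{-u}\qquad(u\ge1).$$
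For small $\beta$ we have $6\beta C(\sqrt{\beta_1u}+u)\le u/2+C_1\beta^2\beta_1$, with $C_1=C_1(L)$. Hence $\mathbb E[e^{6\beta|E_{ij}|}\mathbf 1_{\mathcal E}]\le Ce^{C_1\beta^2\beta_1}$. By Markov's inequality, w.h.p.
$$\operatorname{avg}_{ij}e^{6\beta|E_{ij}|}\ \vee\ \operatorname{avg}_ie^{6\beta|E_{ii}|}\le Z_0:=e^{C_1\beta^2\beta_1}\log d .$$
It follows that
$$Z\le Z_0\big(1+e^{24\beta\beta_1}/d\big)\le2Z_0,\qquad \operatorname{avg}_i\Gamma_{ii}\ge\tfrac12\rho\beta\beta_1-\tfrac16\log Z_0 .$$
Fix $\beta$ so small that also $C_1\beta\le0.2$. Since $\rho\ge0.9$, inequality (8) yields
$$\frac{\operatorname{Tr}P_2}{\|P_2\|_{\rm F}}\ge\frac{e^{\rho\beta\beta_1/2}}{2Z_0}\ge\frac{e^{\beta\beta_1/4}}{2\log d}=\frac{\log^2d}2. \tag{9}$$

### 3.4 The remaining iterates

**Lemma 6.** *Let $\beta>0$ be fixed and let $\rho$ be bounded away from zero.*

*(a) For $P$ and $k$ as in Lemma 2, w.h.p.*
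$$\rho\operatorname{Tr}P\cdot\operatorname{err}(\mathcal T_\beta P)\le C_{L,\beta}\,d\big(\|P\|_{\rm F}\sqrt{\log d}+k+\log d\big).$$

*(b) On the event (5), every $P\in\mathrm{BP}(d)$ with $\operatorname{err}(P)\le d/2$ satisfies $\sup_{s\ge3}\operatorname{err}(\mathcal T_\beta^sP)=o(1)$.*

*Proof.* Let $W=\mathcal T_\beta P$ and $w=\operatorname{err}(W)$. Comparing $W$ with $I$ in the definition of $\operatorname{Sink}$ gives
$$\beta d\,\langle I-W,APB\rangle\le H(W). \tag{10}$$

For (a), use $H(W)\le d\log d$ to get $\rho(\operatorname{Tr}P)\,w\le\langle E,W-I\rangle+d\log d/\beta$. W.h.p., (4) holds for all $i,j$ with $u=3\log d$. Sum it against the doubly stochastic matrices $W$ and $I$, and apply (3).

For (b), the diagonal of $W$ contributes at most $w$ to $H(W)$, and the other entries contribute at most $w\log(d^2/w)$. If $w\ge e^{-\sqrt d}$, then (5) and (10) give
$$(\rho/2-\eta)\,w-\eta\operatorname{err}(P)\le w\,\frac{1+2\log d+\sqrt d}{\beta d}.$$
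Hence $w\le\max\{e^{-\sqrt d},\,4\eta\operatorname{err}(P)/\rho\}$. Iterate this bound and use $\eta^3d=o(1)$. ∎

To apply part (a) to $P_2$, we show that few queries nearly determine it. We have $d(P_1)_{ij}=e^{\beta_1x_iy_j-f_i-g_j}$, and w.h.p. $|\beta_1x_iy_j|\le\lambda:=3\beta_1\log d$ for all $i,j$. Replace $e^{\beta_1x_iy_j}$ by the first $N=\lceil10\lambda\rceil$ terms of its Taylor series. The relative error is at most $e^{2\lambda}(e\lambda/N)^N\le d^{-30}$. This gives an $\mathcal F_1$-measurable matrix $\widetilde P_1$ of rank at most $N$ with $\|P_1-\widetilde P_1\|_1\le d^{-29}$.

Query bases of the row and column spaces of $\widetilde P_1$. By Lemma 1, the matrix $\widetilde P_2=\mathcal T_\beta\widetilde P_1$ is then measurable for an admissible pair of dimension
$$k\le3+6N=O(\log d\,\log\log d).$$
Lemma 8 in Appendix A gives $\|P_2-\widetilde P_2\|_1=o(1)$ and $\|P_3-\mathcal T_\beta\widetilde P_2\|_1=o(1)$. By (9), $\operatorname{Tr}\widetilde P_2\ge\frac13\|\widetilde P_2\|_{\rm F}\log^2d$. Every doubly stochastic matrix has Frobenius norm at least one, so Lemma 6(a) gives $\operatorname{err}(P_3)=o(d)$. Lemma 6(b) completes the proof of Theorem 2. ∎

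## 4 Proof for uncentered inputs

We prove Theorem 3 by viewing the second iteration as transport between two nearby, well-separated point clouds.

### 4.1 Two point clouds

Adding a function of $i$ or of $j$ to $\Gamma_{ij}$ does not change $\operatorname{Sink}(\Gamma)$. So $P_1=\operatorname{Sink}(\beta xy^\top)$, and Lemma 4(c) gives
$$P_2=\operatorname{Sink}(\beta\,\Xi\,\Xi'^\top),\qquad\Xi=\widehat AD\Phi_x,\qquad\Xi'=\widehat BD'\Phi_y .$$
We have $1-\rho=\|A-B\|_{\rm F}^2/(2d)\le\|\widehat A-\widehat B\|_{\rm F}^2/(2d)\le L^2/\log^2d$. By Lemma 4(a), $\|\Phi_x\|_{\rm F}^2\le4\beta d$ and
$$\frac1d\|\Phi_x-\Phi_y\|_{\rm F}^2=\frac2{1-r}-\frac2{1-r\rho}+o(1)\le18\beta^2(1-\rho)+o(1)\le C.$$
Since $\|\widehat AD-\widehat BD'\|_{\rm op}\le C/\log d$, it follows that $\|\Xi-\Xi'\|_{\rm F}^2\le Cd$.

**Lemma 7.** *W.h.p., the rows of $\Xi$ satisfy $\|\Xi_i-\Xi_j\|^2>(\log d)^{3/4}$ for all $i\ne j$.*

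*Proof.* Write $\Xi_i-\Xi_j=Mz$, where $M=\Phi_x^\top D$ is $\mathcal F_1$-measurable and $z=\widehat A(e_i-e_j)$. Decompose $z=z'+z''$ along $V'=V_1+\operatorname{span}(e_i,e_j)$ and its orthogonal complement. By (14), (15) and the last claim of Lemma 2, w.h.p. $\|z''\|^2=2+o(1)$ for all $i\ne j$. By admissibility, given $\mathcal F_1$, $z'$ and $\|z''\|$, the direction of $z''$ is uniform in $V'^\perp$.

Let $N=\lfloor\beta\log\log d/10\rfloor-5$. Then $N\asymp\log d/\sqrt{\log\log d}$, and $r\ge e^{-1/\beta}$ gives $r^{N+5}\ge(\log d)^{-0.1}$. We have $M^\top M=d\,DK^{xx}D$ and $\dim V'\le5$. By Lemma 4(b) and interlacing, the restriction of $M$ to $V'^\perp$ has $N$ squared singular values that are at least $\frac d2(\log d)^{-0.1}$.

Thus $\|Mz\|^2\le(\log d)^{3/4}$ forces a certain $N$-dimensional projection of $z''$ into a given ball of squared radius $\varrho^2=2(\log d)^{0.85}/d$. When $\|z''\|\ge1$, this projection has density at most $(d/2\pi)^{N/2}$. The ball has volume at most $(2\pi e\varrho^2/N)^{N/2}$. The conditional probability is therefore at most
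$$\Big(\frac{2e(\log d)^{0.85}}N\Big)^{N/2}\le(\log d)^{-N/20}\le d^{-3}.$$
A union bound over $i,j$ finishes the proof. ∎

Comparing $P_2$ with $I$ gives $\sum_{ij}(P_2)_{ij}\|\Xi_i-\Xi'_j\|^2\le\|\Xi-\Xi'\|_{\rm F}^2+2d\log d/\beta$. By Lemma 7 and the triangle inequality,
$$(\log d)^{3/4}\operatorname{err}(P_2)\le\sum_{ij}(P_2)_{ij}\|\Xi_i-\Xi_j\|^2\le4\|\Xi-\Xi'\|_{\rm F}^2+\frac{4d\log d}\beta\le Cd(\log\log d)^{3/2}. \tag{11}$$

### 4.2 Later iterates

The function $G(P)=\langle P,\widehat AP\widehat B\rangle$ is convex, and each iteration maximizes a lower bound for $\frac{\beta d}2G+H$ that is tight at the current point. So this quantity is nondecreasing along the iteration, as in [RYM99]. Using convexity once more,
$$G(P_t)\ge G(P_2)-\frac{2\log d}\beta\ge G(I)-C\operatorname{err}(P_2)-\frac{2\log d}\beta\qquad(t\ge2).$$

For the reverse bound, expand
$$G(P)=\langle P,APB\rangle+a\langle P^\top P,B\rangle+b\langle PP^\top,A\rangle+ab\|P\|_{\rm F}^2 .$$
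We have $\|P\|_{\rm F}^2\le d$, and $\|A\|_\infty\vee\|B\|_\infty\le C\sqrt{\log d/d}$ w.h.p. by (14). Together with (6), this gives
$$G(P)\le G(I)-\tfrac12\operatorname{err}(P)+C\sqrt{d\log d}\qquad\text{for all }P\in\mathrm{BP}(d).$$
Hence $\operatorname{err}(P_t)\le C\big(\operatorname{err}(P_2)+\sqrt{d\log d}\big)$, and (11) proves Theorem 3. ∎

## 5 Proof for constant noise

Rounding keeps the number of queries small, and clipping controls the Frobenius norm. Throughout, $M_*$ is large in terms of $(L,\rho_0,\gamma)$, and we may assume $\rho_0\le1/2\le1-c_0$.

### 5.1 Counting queries

We claim that $\operatorname{rank}P_t\le k_t$ for $t<T$, and that for $t\le T$ the matrix $P_t$ is measurable for an admissible pair of dimension at most $7M_t^{0.01}$.

For $t=1$, the rank is at most $q+1$ and the dimension at most $3$. At step $t$, the rounded factor has at most $(2k_t^3+3)^{k_t}\le e^{k_t^2}$ distinct rows. Equal rows of $\Gamma$ give equal rows of $\operatorname{Sink}(\Gamma)$, so
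$$\operatorname{rank}P_{t+1}\le\exp(M_{t+1}^{0.02})\le\exp(M_{t+1}^{0.1}/100),$$
and the right side equals $k_{t+1}$ when $t+1<T$. The step makes at most $2k_t$ queries. By Lemma 1, the new dimension is at most $7M_t^{0.01}+6k_t\le7M_{t+1}^{0.01}$. This proves the claim.

### 5.2 Amplifying the signal

We show by induction that
$$\operatorname{Tr}P_t\ge M_t^{0.9},\qquad\|P_t\|_{\rm F}\le M_t^{0.6}. \tag{12}$$

The seeded start has $\operatorname{Tr}P_1=\|P_1\|_{\rm F}^2=q+1$. The degree start has $\|P_1\|_{\rm F}^2=q$. By the coupling (16) and the law of large numbers, its trace is $q\theta+o(1)$ w.h.p. Here $\theta$ is the probability that two $\rho$-correlated standard Gaussians lie in the same $q$-quantile interval. Since $q$ is bounded, $\theta\ge3/4$ if $c_0$ is small. So (12) holds for $t=1$ in both cases.

Assume (12) at step $t$, and write $M=M_t$, $M'=M_{t+1}$. Call an index $i$ *bad* if $\ell_i>M^{1/2}$, or if row $i$ of either factor was set to zero. Both factors have squared Frobenius norm at most $L^2dk_t$. Together with (3), this shows that at most $0.01d$ indices are bad.

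Call a pair $(i,j)$ *exceptional* if (4) fails with $u=M^{0.2}$. By Markov's inequality, outside an event of probability $CM'e^{-M^{0.2}}\le1/M$, exceptional pairs form at most a $1/M'$ fraction of all pairs and of the diagonal pairs.

If neither $i$ nor $j$ is bad, rounding changes the $(i,j)$ entry of the gradient by at most $1$. If moreover $(i,j)$ is not exceptional, then
$$\big|\widehat G_{ij}-\rho\operatorname{Tr}P_t\cdot\mathbf 1_{i=j}\big|\le CM^{0.7}.$$
For such pairs, (2) gives $\Gamma_{ij}\le1$ when $i\ne j$, and $\Gamma_{ii}=M^{0.1}=\log M'$. In particular, $\operatorname{avg}_i\Gamma_{ii}\ge0.98\log M'$.

Setting the bad rows and columns of $\Gamma$ to zero lowers $F(\Gamma)$ by at most $0.02\log M'$. The first bound in (7) therefore gives
$$F(\Gamma)\le0.02\log M'+\log(e+1+M'/d)\le0.03\log M'.$$
Since $0\le\Gamma_{ij}\le\log M'$, the other two bounds in (7) give
$$\operatorname{Tr}P_{t+1}\ge M'^{\,0.95},\qquad\|P_{t+1}\|_{\rm F}^2\le d\,\|P_{t+1}\|_\infty\le M'^{\,1.03}.$$
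This implies (12) at step $t+1$. The total failure probability is at most $\sum_t1/M_t+o(1)\le\gamma+o(1)$.

Finally, $M_T=\log^4d$, so (12) and Lemma 6(a) give $\operatorname{err}(\mathcal T_1P_T)=o(d)$. Lemma 6(b) completes the proof of Theorem 4. ∎

## 6 Discussions

### 6.1 The role of centering

Centering does not change the best permutation, but it changes the dynamics. For a fixed permutation matrix $Q$, Lemma 2 and (14) give, entrywise and w.h.p.,
$$\widehat AQ\widehat B=ab\,Q+\rho\,(\operatorname{Tr}Q/d)\,I+o(1).$$
For covariances, $ab\approx\mu^2/\tau^2$. When this ratio is bounded below by a constant greater than one, the first term dominates and the uncentered iteration reproduces the errors of $Q$. By Lemma 6(b), three centered steps remove all the errors left in Theorem 3.

### 6.2 Remaining questions

We do not know whether the factor $\log\log d$ is necessary for the unclipped iteration, and we prove no computational lower bound for $n=o(d)$. Our results are asymptotic and the constants are not optimized. They also leave open covariances with large spectral outliers, and random graphs without orthogonal invariance.

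## Appendix A. Auxiliary lemmas

We use two published concentration inequalities.

* [Mec19, Theorem 5.17] If $f$ is $K$-Lipschitz for the Frobenius norm on one component of the orthogonal group, then under Haar measure on that component, $\mathbb P(|f-\mathbb Ef|>t)\le2e^{-cdt^2/K^2}$.
* Hanson–Wright on the sphere [Ada15]. If $\xi$ is uniform on the unit sphere of $\mathbb R^N$, then $|N\xi^\top M\xi-\operatorname{Tr}M|\le C(\|M\|_{\rm F}\sqrt u+\|M\|_{\rm op}u)$ with probability at least $1-2e^{-u}$.

For $d\ge5$, the rotation-invariant tensors of order at most four are combinations of products of Kronecker deltas. Taking traces identifies the coefficients. On either component, $\mathbb EA=\mathbb EB=0$ and
$$\mathbb E[APB]=\frac{\rho d}{d^2+d-2}\Big((\operatorname{Tr}P)I+P^\top-\frac2dP\Big). \tag{13}$$
In particular $\mathbb E[AB]=\rho I$, and similarly $\mathbb EA^2=\mathbb EB^2=I$. Hence, for each $i,j$ and $u\ge1$, with probability at least $1-Ce^{-u}$,
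$$|M_{ij}|\le C\sqrt{u/d}\qquad\text{for }M\in\{A,\ B,\ AB-\rho I,\ A^2-I,\ B^2-I\}. \tag{14}$$

**Lemma 8.** *For any matrices $P,P'$, we have $\|\mathcal T_\beta P-\mathcal T_\beta P'\|_1\le\beta L^2d^2\|P-P'\|_1$.*

*Proof.* Let $W=\operatorname{Sink}(\Gamma)$ and $W'=\operatorname{Sink}(\Gamma')$. Their marginals agree, so the scaling vectors cancel in the identity
$$\langle W-W',\log W-\log W'\rangle=\langle W-W',\Gamma-\Gamma'\rangle,$$
where logarithms are entrywise. By Pinsker's inequality, the left side is at least $\|W-W'\|_1^2/d$. Thus $\|W-W'\|_1\le d\|\Gamma-\Gamma'\|_\infty$. Finally, $\|A(P-P')B\|_\infty\le L^2\|P-P'\|_1$. ∎

## Appendix B. Proof of Theorem 1

Undo $\pi^\star$. Then $(\widehat\Sigma_Y,\widehat\Sigma_X)=(US_YU^\top,US_XU^\top)$, where $S_X,S_Y$ are independent sample covariances of $\mathcal N(0,\Lambda)$ and are independent of $U$. Given $S_X,S_Y$, the standardized matrices form a pair of the kind defined in Section 2. It remains to bound its parameters.

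Let $m\wedge n\ge w\kappa d$. The Gaussian sample covariance bound [Ver18, Theorem 4.6.1] gives, w.h.p.,
$$\Delta:=\|S_X-\Lambda\|_{\rm op}\vee\|S_Y-\Lambda\|_{\rm op}\le C\|\Sigma\|_{\rm op}\Big(\sqrt{\tfrac d{m\wedge n}}+\tfrac d{m\wedge n}\Big)\le C\tau\big(w^{-1/2}+w^{-1}\big).$$
Write $\bar S$ for the traceless part of $S$, and $\tau_X,\tau_Y$ for the empirical spectral standard deviations. Then
$$\|\bar S_X-\bar\Lambda\|_{\rm op}\le2\Delta,\qquad\|\bar S_X-\bar\Lambda\|_{\rm F}\le\Delta\sqrt d,\qquad|\tau_X-\tau|\le\Delta,$$
and likewise for $Y$. If $w$ exceeds a large constant, the standardized matrices have norm at most $2L+2$ and correlation $\rho\ge1-C/w$. Theorems 2 and 4 then give part (a) and the first claim of part (c).

In part (b), $\Delta\le C/\log d$ and $1/L\le\tau\le1/2$. Apply Theorem 3, with a larger $L$, to $\widehat A=\widehat\Sigma_Y/\tau_Y$ and $\widehat B=\widehat\Sigma_X/\tau_X$, with parameter $\beta_t\tau_X\tau_Y$.

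Finally let $w=\delta$, so that $\Delta\le C_\delta\tau$. For fixed symmetric $M$,
$$\operatorname{Var}\langle S_X,M\rangle\le2\|\Sigma\|_{\rm op}^2\|M\|_{\rm F}^2/m,$$
and similarly for $Y$. Apply this to $S_X$ with $M=\bar\Lambda$, and then conditionally to $S_Y$ with $M=\bar S_X$. Both variances are $O_\delta(\tau^4)$, so $\langle\bar S_X,\bar S_Y\rangle=(1+o(1))d\tau^2$ w.h.p. By Cauchy–Schwarz, $\tau_X,\tau_Y\asymp_\delta\tau$. Thus $\rho\ge c_\delta$, and the standardized norms are at most $C_{L,\delta}$.

Fix $q$ features of one sample, and run the seeded iteration for each of their at most $d^q$ possible images. By Theorem 4, the correct guess returns $\pi^\star$ with the stated probability. By (6), no other output has as large an objective value. ∎

## Appendix C. Deferred proofs in Section 3

### C.1 Proof of Lemma 1

Condition on $\mathcal F$, and let $\mathcal G$ be the compact group of orthogonal matrices that fix $V+\mathbb Rv$ pointwise. The law of $(A,B)$ is $\mathcal G$-invariant, and $z=(Av,Bv)$ is equivariant. Let $\nu_z$ be a version of the conditional law given $z$. For each $R\in\mathcal G$, the kernel $R^{-1}\nu_{Rz}$ is another version, and so is its average over Haar measure on $\mathcal G$. The averaged version satisfies $\nu_{Rz}=R\nu_z$ for all $R$ and $z$. It is therefore invariant under every $R\in\mathcal G$ that fixes $z$. ∎

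### C.2 Proof of Lemma 2

Since $|E_{ij}|\le2L^2d$, the bound is trivial if $k>d/4$ or $\ell_i+\ell_j>d/4$. Let $S=\operatorname{span}(e_i,e_j)$ and $V'=V+S$, so that $d'=\dim V'^\perp\ge d/2$. When $\ell_i+\ell_j\le d/4$, we have $\|\Pi_V\Pi_S\|_{\rm op}\le1/2$, and hence
$$\Pi_{V'}\preceq2(\Pi_V+\Pi_S). \tag{15}$$

Decompose $Ae_i=a'+a''$ and $Be_j=b'+b''$ along $V'$ and $V'^\perp$. Put $\ell=d(\|a'\|^2+\|b'\|^2)$. By admissibility, we may replace $(a'',b'')$ by $(Ra'',Rb'')$, where $R$ is a conditionally independent Haar orthogonal map of $V'^\perp$. This leaves $\ell$ and $(AB)_{ij}$ unchanged. Condition on everything except $R$, and expand
$$d\,(a'+Ra'')^\top P\,(b'+Rb'').$$
Each bound below holds with probability at least $1-Ce^{-u}$.

The term $d|a'^\top Pb'|$ is at most $\ell$. The two terms linear in $R$ are at most $C\sqrt{\ell u}\le C(\ell+u)$. For the last term, write
$$(Ra'')^\top PRb''=\langle a'',b''\rangle\,\xi^\top P\xi+\lambda\,\xi^\top P\xi',\qquad|\lambda|\le L^2,$$
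where $(\xi,\xi')$ is a uniform orthonormal pair in $V'^\perp$. Hanson–Wright gives
$$\big|d'\xi^\top P\xi-\operatorname{Tr}(P\,\Pi_{V'^\perp})\big|\le C(\|P\|_{\rm F}\sqrt u+u),\qquad d\|P^\top\xi\|^2\le C(\|P\|_{\rm F}^2+u).$$
Conditioning on $\xi$, the second bound gives $d|\xi^\top P\xi'|\le C(\|P\|_{\rm F}\sqrt u+u)$. Moreover,
$$\operatorname{Tr}(P\,\Pi_{V'^\perp})=\operatorname{Tr}P+O(k),\qquad d/d'=1+O(k/d),\qquad\langle a'',b''\rangle=(AB)_{ij}+O(\ell/d).$$
Since $\operatorname{Tr}P\le d$, we obtain
$$\big|d(APB)_{ij}-(AB)_{ij}\operatorname{Tr}P\big|\le C\big(\|P\|_{\rm F}\sqrt u+u+k+\ell\big).$$
By (14) and (15), $\ell\le2(\ell_i+\ell_j)+Cu$. By (14) and $\operatorname{Tr}P\le\sqrt d\|P\|_{\rm F}$, replacing $(AB)_{ij}$ with $\rho\mathbf 1_{i=j}$ costs at most $C\|P\|_{\rm F}\sqrt u$. This proves (4).

For $V=V_1$, write $\ell_i=d\,e_i^\top Me_i$ with $M=\Pi_V+A\Pi_VA+B\Pi_VB$. This matrix is positive semidefinite and has trace at most $9L^2$. Its law is invariant under conjugation by orthogonal maps that fix $\mathbf 1$. A uniformly random such map sends $e_i$ to $\mathbf 1/d$ plus a uniform vector on a sphere of radius at most one in $\mathbf 1^\perp$. Hanson–Wright gives the stated tail bound. ∎

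### C.3 Proof of Lemma 3

Both sides of (5) are affine in $P$ and in $W$ separately. It therefore suffices to treat permutation matrices with $W\ne I$. Put $w=\operatorname{err}(W)\ge2$ and $v=\operatorname{err}(P)$. By (13) and $\|W-I\|_1=2w$,
$$\mathbb E\langle W-I,APB\rangle=-\rho\,\frac{\operatorname{Tr}P}d\,w+O(w/d).$$
As a function of $O$, this inner product is $4L^2\sqrt{2w}$-Lipschitz. It exceeds its mean by $C(w+v)\sqrt{\log d/d}$ with probability at most $2d^{-3(w+v)}$. There are at most $d^{w+v}$ pairs of permutations with given $(w,v)$, so a union bound proves the lemma. ∎

### C.4 Proof of Lemma 4

**Gaussian approximation.** Let $N=[x,y]\in\mathbb R^{d\times2}$ and $\bar N=(I-J/d)N$. By orthogonal invariance and (14), w.h.p.
$$\frac{\mathbf 1^\top N}d=O\Big(\sqrt{\tfrac{\log d}d}\Big),\qquad\frac{\bar N^\top\bar N}d=\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix}+O\Big(\sqrt{\tfrac{\log d}d}\Big).$$
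Given these two statistics, $\bar N$ has the law of $\bar G(\bar G^\top\bar G)^{-1/2}(\bar N^\top\bar N)^{1/2}$, where $\bar G=(I-J/d)G$ and $G$ is a standard Gaussian matrix. The matrix square root is $\frac12$-Hölder. So there is a coupling with i.i.d. pairs $(\tilde x_i,\tilde y_i)$ of $\rho$-correlated standard Gaussians such that, w.h.p.,
$$\|x-\tilde x\|_\infty\vee\|y-\tilde y\|_\infty\le d^{-1/5},\qquad\|\tilde x\|_\infty\vee\|\tilde y\|_\infty\le R:=\sqrt{2\log d}. \tag{16}$$
Replacing $(x,y)$ by $(\tilde x,\tilde y)$ multiplies each kernel entry by $1+O(d^{-1/6})$. This has a negligible effect on row and column sums, traces, Frobenius norms and singular values. We may therefore estimate these quantities for the Gaussian vectors.

**The kernel matrices.** The number $\zeta=d^{-(1-r)/(1+r)}\le d^{-1/(6\beta)}$ is negligible. For $|s|,|t|\le R$,
$$p(s,t)\le\sqrt{p(s,s)p(t,t)}\le2\sqrt\beta\,\zeta d. \tag{17}$$
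With respect to standard Gaussian measure, $p(s,\cdot)$ is the density of $\mathcal N(rs,1-r^2)$, and $t\mapsto(1-r)p(t,t)$ is the density of $\mathcal N(0,\frac{1+r}{1-r})$. For $|s|\le R$, both laws put mass at most $2\zeta$ outside $[-R,R]$.

Condition on $\tilde x_i$, truncate the $\tilde y_j$ at $R$, and apply Bernstein's inequality to the terms $j\ne i$. The term $j=i$ is controlled by (17). By a union bound and symmetry, w.h.p. all row and column sums of $K^{xy}$ equal $1$ up to a negligible error.

Next consider the three traces in (a), and the operators $C_x=\operatorname{avg}_i\Phi(\tilde x_i)\Phi(\tilde x_i)^\top$ and $C_y$. Each is an average of i.i.d. terms. The traces have the means stated in (a), and $\mathbb EC_x=\mathbb EC_y=\operatorname{diag}(r^k)$. Truncation at $R$ changes each mean by $O(\beta\sqrt\zeta)$, by Cauchy–Schwarz. By (17), each truncated average has variance $O(\beta^{3/2}\zeta)$, where operators are measured in Hilbert–Schmidt norm. Chebyshev's inequality shows that w.h.p. all these averages are negligibly close to their means.

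Now $\|K^{xy}\|_{\rm F}^2=\operatorname{Tr}(C_xC_y)$. The nonzero singular values of $K^{xx}$ and $K^{xy}$ are those of $C_x$ and $C_x^{1/2}C_y^{1/2}$, respectively. This proves (a) and (b).

**The scaling vectors.** Return to the original $(x,y)$, and write $K=K^{xy}$ and $P=\operatorname{Sink}(\beta xy^\top)$. Both matrices are diagonal rescalings of $(e^{\beta x_iy_j})$. So $P_{ij}=K_{ij}e^{\varphi_i+\psi_j}$, where we normalize $\sum_i\varphi_i=0$.

Let $\delta$ be a negligible bound on the errors in (b) and on the absolute logarithms of the row and column sums of $K$. Let $Q$ and $Q'$ be the row normalizations of $K$ and $K^\top$. Jensen's inequality applied to $\sum_jK_{ij}e^{\varphi_i+\psi_j}=1$ and to $\sum_jP_{ij}e^{-\varphi_i-\psi_j}=\sum_jK_{ij}$, and then to the analogous column identities, gives coordinatewise
$$\varphi+Q\psi\le\delta,\qquad\varphi+P\psi\ge-\delta,\qquad\psi+Q'\varphi\le\delta,\qquad\psi+P^\top\varphi\ge-\delta. \tag{18}$$
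Eliminating $\psi$,
$$PQ'\varphi-2\delta\le\varphi\le QP^\top\varphi+2\delta. \tag{19}$$

The row and column sums show that $K$ is within $C\delta$, in operator norm, of $J/d+(I-J/d)K(I-J/d)$. Its second singular value is at most $r+\delta$, so $\|K-J/d\|_{\rm op}\le r+C\delta$. Since $P$ is doubly stochastic, each of the stochastic matrices $S\in\{PQ',QP^\top\}$ has column sums $1+O(\delta)$ and satisfies
$$\|S-J/d\|_{\rm op}\le r+C\delta\le1-\frac1{4\beta}.$$
For a probability row vector $\nu$ and the uniform row vector $\nu_0$, it follows that
$$\|\nu S-\nu_0\|_2\le\Big(1-\frac1{4\beta}\Big)\|\nu-\nu_0\|_2+\frac{C\delta}{\sqrt d}.$$
With $s=\lceil4\beta\log d\rceil$, every row of $S^s$ is therefore within $\ell_1$ distance $d^{-1/2}+C\beta\delta\le1/4$ of $\nu_0$. Iterating (19) $s$ times and using $\nu_0\varphi=0$ gives
$$\|\varphi\|_\infty\le2s\delta+\tfrac14\|\varphi\|_\infty .$$
So $\|\varphi\|_\infty$ is negligible, and by (18) so is $\|\psi\|_\infty$. This proves (c). ∎

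## References

[ABT22] E. Araya, G. Braun, H. Tyagi. Seeded graph matching for the correlated Gaussian Wigner model via the projected power method. arXiv:2204.04099.

[Ada15] R. Adamczak. A note on the Hanson–Wright inequality for random vectors with dependencies. *Electron. Commun. Probab.*, 2015.

[AT23] E. Araya, H. Tyagi. Graph matching via convex relaxation to the simplex. arXiv:2310.20609.

[BM11] M. Bayati, A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inf. Theory*, 2011.

[Bol14] E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.*, 2014.

[DL22] J. Ding, Z. Li. A polynomial time iterative algorithm for matching Gaussian matrices with non-vanishing correlation. arXiv:2212.13677.

[DMWX21] J. Ding, Z. Ma, Y. Wu, J. Xu. Efficient random graph matching via degree profiles. *Probab. Theory Related Fields*, 2021.

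[Fan22] Z. Fan. Approximate message passing algorithms for rotationally invariant matrices. *Ann. Statist.*, 2022.

[FMWX23] Z. Fan, C. Mao, Y. Wu, J. Xu. Spectral graph matching and regularized quadratic relaxations I. *Found. Comput. Math.*, 2023.

[FSL18] F. Fang, D. Sussman, V. Lyzinski. Tractable graph matching via soft seeding. arXiv:1807.09299.

[GR96] S. Gold, A. Rangarajan. A graduated assignment algorithm for graph matching. *IEEE Trans. Pattern Anal. Mach. Intell.*, 1996.

[HJLL26] D. Huang, A. Jiao, S. Li, Z. Li. Graph matching in random geometric graphs I: efficient algorithms. arXiv:2610.16675.

[HRS23] Y. Han, P. Rigollet, G. Stepaniants. Covariance alignment: from maximum likelihood estimation to Gromov–Wasserstein. arXiv:2311.13595.

[JMPC20] H. Janati, B. Muzellec, G. Peyré, M. Cuturi. Entropic optimal transport between unbalanced Gaussian measures has a closed form. *NeurIPS*, 2020.

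[KLR21] T. C. Kwok, L. C. Lau, A. Ramachandran. Spectral analysis of matrix scaling and operator scaling. *SIAM J. Comput.*, 2021.

[LFF+16] V. Lyzinski, D. Fishkind, M. Fiori, J. Vogelstein, C. Priebe, G. Sapiro. Graph matching: relax at your own risk. *IEEE Trans. Pattern Anal. Mach. Intell.*, 2016.

[Mec19] E. Meckes. *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press, 2019.

[MRP26] J. Marks, G. Rioux, R. Passeggeri. Averaged mirror descent and dual gradient methods: convergent algorithms for entropic Gromov–Wasserstein problems. arXiv:2609.31848.

[MRT21] C. Mao, M. Rudelson, K. Tikhomirov. Random graph matching with improved noise robustness. *COLT*, 2021.

[MRT23] C. Mao, M. Rudelson, K. Tikhomirov. Exact matching of random graphs with constant correlation. *Probab. Theory Related Fields*, 2023.

[MVVW26] L. Massoulié, S. M. Varma, L. Vassaux, I. Waldspurger. Phase transition in convex relaxations for graph alignment. *COLT*, 2026.

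[MWXY23] C. Mao, Y. Wu, J. Xu, S. H. Yu. Random graph matching at Otter's threshold via counting chandeliers. *STOC*, 2023.

[NSX26] X. Niu, T. Schramm, J. Xu. High-dimensional Procrustes matching via tree counts. arXiv:2607.08538.

[PCS16] G. Peyré, M. Cuturi, J. Solomon. Gromov–Wasserstein averaging of kernel and distance matrices. *ICML*, 2016.

[RGK24] G. Rioux, Z. Goldfeld, K. Kato. Entropic Gromov–Wasserstein distances: stability and algorithms. *J. Mach. Learn. Res.*, 2024.

[RYM99] A. Rangarajan, A. Yuille, E. Mjolsness. Convergence properties of the softassign quadratic assignment algorithm. *Neural Comput.*, 1999.

[SPKS16] J. Solomon, G. Peyré, V. Kim, S. Sra. Entropic metric alignment for correspondence problems. *ACM Trans. Graph.*, 2016.

[Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
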